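\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\uv}{\mathbf{u}}
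\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lv}{\bm{\ell}}
\newcommand{\tv}{\bm{\theta}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\D}{\bm{D}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}

\title{Calibration of Nonlinear Probabilistic Iterative Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies the uncertainty quantification obtained by pushing an initial distribution through an iterative solver for $\A\xv=\bv$.
Existing calibration guarantees require an affine solver, which excludes Krylov methods.
We assume only that the solver commutes with translations and with a change of sign, as the conjugate gradient method (CG) and GMRES do.
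For a Gaussian initial distribution and any $k$ linear functionals of the solution, we prove that a natural extension of the $Z$-statistic is stochastically dominated by $\chi^2_k$, and we determine the cases of equality.
Every such solver is therefore conservative, and it is strongly calibrated if and only if it is affine.
Equal-tailed credible intervals have at least their nominal coverage $1-\alpha$ for every unimodal elliptical initial distribution.
For arbitrary initial distributions the coverage is at least $1-2\alpha$, which is sharp for a single step of CG.
Lastly we prove that CG and adaptive Richardson iteration are neither strongly nor weakly calibrated unless they return the exact solution, refuting two conjectures of Cockayne, Ipsen, Oates and Reid.
\end{abstract}

\section{Introduction}

We are concerned with quantifying the error in an approximate solution of
\begin{equation}\label{eq:system}
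  \A\xv=\bv,
\end{equation}
where the nonsingular matrix $\A\in\reals^{d\times d}$ and the vector $\bv\in\reals^d$ are given.
A \emph{probabilistic iterative method} \citep{CIOR} draws the starting point of a classical solver from a distribution $\mu_0$ and reports the law $\mu_m$ of the $m$th iterate.
Sampling from $\mu_m$ needs no new code, whatever the solver.
However, $\mu_m$ is not a Bayesian posterior, so one has to prove that its spread says something about the error.
The accepted test is to draw the solution itself from $\mu_0$ and ask how often the regions computed from $\mu_m$ contain it.

For affine solvers and Gaussian $\mu_0$, credible ellipsoids have exactly their nominal coverage.
The solvers in widest use, such as the conjugate gradient method (CG), are not affine, since their coefficients depend on the residual.
The purpose of this paper is to remove the affine hypothesis.
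We show that exact calibration is the equality case of an inequality that holds for nonlinear solvers too, and that the inequality always points in the safe direction.

\subsection{Related Work}

\citet{CIOR} proved that a stationary affine method with diagonalisable iteration matrix is \emph{strongly calibrated} when $\mu_0$ is Gaussian, adapting ideas of \citet{CGOST}.
They conjectured that Richardson iteration with the residual-minimising step size is also strongly calibrated and, on the basis of simulations, that CG is \emph{weakly calibrated}.
They left the theory of nonlinear methods open.
\citet{HAC} applied their theorem to Gaussian process regression.
The strongest result we know of is that of \citet[Theorem 3.3]{HPC}, which removes stationarity and diagonalisability.
It still requires an affine method and a Gaussian $\mu_0$, and its authors note that non-affine methods would need different techniques.

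A separate line of work concerns BayesCG \citep{BayesCG}, which conditions a Gaussian prior on Krylov search directions.
Its calibration has been improved by adapting the prior \citep{Reid} and by randomisation \citep{Vyas}.
Those algorithms differ from the pushforward of CG that is studied here.

Our proofs borrow several ideas.
The main theorem rests on the waist inequality of \citet{Gromov}, in the form for odd maps given by \citet{AK}.
The statistic it concerns is twice the Cram\'er transform, whose \emph{asymptotic} $\chi^2$ law is familiar from saddlepoint testing \citep{RRY}.
The bound \eqref{eq:tv} is a Neyman--Pearson argument of the kind used in randomised smoothing \citep{CRK}.
The factor of two for arbitrary $\mu_0$ comes from the inequality of \citet{Landau} for tournament scores.
This was extended to tournament limits by \citet{Thornblad}, and it produces the same factor for the jackknife+ \citep{BCRT}.

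\subsection{Contributions}

Our results hold for \emph{equivariant} methods, a class that contains the affine methods above and the standard Krylov methods.
No continuity or convergence is assumed.
\begin{itemize}
  \item For Gaussian $\mu_0$, the $Z$-statistic of any $k$ linear functionals is stochastically dominated by $\chi^2_k$, and equality at a single level forces linearity (Theorem~\ref{thm:main}).
  This extends the calibration theorems of \citet{CIOR} and \citet{HPC} to nonlinear methods, and yields their converse (Corollary~\ref{cor:converse}).
  \item For unimodal elliptical $\mu_0$, equal-tailed credible intervals have at least nominal coverage (Theorem~\ref{thm:intervals}).
  The same holds for intervals built from finitely many runs of the solver (Corollary~\ref{cor:samples}).
  \item For arbitrary $\mu_0$ the coverage of these intervals is at least $1-2\alpha$, and there are also guarantees for the error in any norm (Theorem~\ref{thm:general}).
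  The factor of two is optimal even for CG (Proposition~\ref{prop:sharp}).
  \item Both conjectures above are false for every symmetric positive definite $\A$ that is not a multiple of the identity (Theorem~\ref{thm:cg}).
  We also find all functionals for which the intervals from CG have exact coverage (Proposition~\ref{prop:cg_exact}).
\end{itemize}

\subsection{Structure of the Paper}

Section~\ref{sec:methods} defines equivariant methods and recalls the two notions of calibration.
Section~\ref{sec:gaussian} presents the main theorem, whose proof is in Appendix~\ref{app:main}.
Other initial distributions are treated in Section~\ref{sec:beyond}, and the two conjectures in Section~\ref{sec:cg}.
Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notation}

Vectors and matrices are set in bold roman type and random vectors in bold italic.
The norm $\norm{\cdot}$ is Euclidean, $\norm{\vv}_{\mat{M}}^2=\vv^\top\mat{M}\vv$, and $\mat{M}^\dagger$ is the pseudo-inverse.
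For a closed set $K$ we put $K^t=\{\uv:\dist(\uv,K)\le t\}$.
All maps are Borel measurable, $S_\#\nu$ is the pushforward of $\nu$ by $S$, and ``a.e.'' refers to Lebesgue measure.
We write $\gamma_{\uv}=\mathcal{N}(\uv,\mat{I}_d)$ and $\gamma=\gamma_{\zero}$, and $\chi^2_k$ for a chi-squared variable with $k$ degrees of freedom.
Throughout, $\X$ and $\X'$ are independent with law $\mu_0$, and arithmetic is exact.

\section{Equivariant Probabilistic Iterative Methods}\label{sec:methods}

In this section we describe the solvers to which our results apply, and then the criteria by which their output is judged.

\subsection{Equivariant Methods}

Fix $m\ge1$, and let $P^m(\vv;\bv)$ be the $m$th iterate of a method for \eqref{eq:system} started at $\vv$.

\begin{definition}\label{def:equivariant}
The method is \emph{equivariant} if, for all $\uv,\vv,\bv\in\reals^d$,
\[
  P^m(\vv+\uv;\bv+\A\uv)=P^m(\vv;\bv)+\uv,
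  \qquad
  P^m(-\vv;-\bv)=-P^m(\vv;\bv).
\]
Its \emph{error map} is $F(\ev)=P^m(\ev;\zero)$.
\end{definition}

The two conditions amount to
\[
  P^m(\vv;\A\xv)=\xv+F(\vv-\xv),\qquad F(-\ev)=-F(\ev).
\]
They hold whenever the total correction $P^m(\vv;\bv)-\vv$ is an odd function of the initial residual $\rv_0=\bv-\A\vv$.

\begin{example}[Affine methods]
Let $P^m(\vv;\bv)=\mat{G}\vv+\mathbf{f}(\bv)$, where $\mat{G}$ does not depend on $\bv$ and the solution is a fixed point.
This method is equivariant, with $F(\ev)=\mat{G}\ev$.
\end{example}

\begin{example}[Krylov methods]
In CG, MINRES and GMRES, restarted or not, the correction is $q(\A)\rv_0$ for a polynomial $q$ that is unchanged when $\rv_0$ is replaced by $-\rv_0$.
These methods are therefore equivariant.
So is \emph{adaptive Richardson iteration},
\[
  \vv_{j+1}=\vv_j+\omega_j\rv_j,\qquad
  \omega_j=\frac{\rv_j^\top\A\rv_j}{\norm{\A\rv_j}^2},\qquad
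  \rv_j=\bv-\A\vv_j .
\]
A method that has terminated is understood to keep its last iterate.
Equivariance is preserved by a fixed preconditioner, and by stopping once $\norm{\rv_j}$ or $\norm{\rv_j}/\norm{\rv_0}$ is below a fixed tolerance.
\end{example}

\subsection{Notions of Calibration}

The output of the probabilistic method is $\mu_m=P^m(\,\cdot\,;\bv)_\#\mu_0$.
We write $\mu_m^{\xv}$ when $\bv=\A\xv$ needs to be shown, and otherwise take $\bv=\A\X$.
For an equivariant method, $\mu_m$ is the conditional law given $\X$ of
\begin{equation}\label{eq:Y}
  \Y=\X+F(\X'-\X).
\end{equation}
The next definition is that of \citet{CIOR}, except that we consider one $m$ at a time and allow a covariance of rank zero.

\begin{definition}\label{def:calibration}
The method is \emph{weakly calibrated} at step $m$ if $\Y\sim\mu_0$.
It is \emph{strongly calibrated} at step $m$ if almost surely $\mu_m=\mathcal{N}(\xv_m,\Sig_m)$, where $\Sig_m$ is either nonsingular or independent of $\bv$, and
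\[
  (\mat{R}^\top\Sig_m\mat{R})^{-1/2}\mat{R}^\top(\X-\xv_m)\sim\mathcal{N}(\zero,\mat{I}_r),
  \qquad
  \mat{N}^\top(\X-\xv_m)=\zero .
\]
Here the columns of the fixed matrices $\mat{R}\in\reals^{d\times r}$ and $\mat{N}\in\reals^{d\times(d-r)}$ are bases of the range and the kernel of $\Sig_m$.
\end{definition}

\section{Gaussian Initial Distributions}\label{sec:gaussian}

A nonlinear method generally has non-Gaussian output.
We first extend the usual measure of standardised error to such output, and then bound its distribution.

\subsection{A \texorpdfstring{$Z$}{Z}-Statistic for Non-Gaussian Output}

\begin{definition}
For a probability measure $\nu$ on $\reals^k$ and $\zv\in\reals^k$, let
\[
  Z(\nu,\zv)=\sup_{\tv\in\reals^k}\Big\{-2\log\int e^{\tv^\top(\yv-\zv)}\,\nu(\mathrm{d}\yv)\Big\}\in[0,\infty].
\]
For $\Lm\in\reals^{k\times d}$, the \emph{$Z$-statistic} of the method is $Z_{\Lm}=Z(\Lm_\#\mu_m,\Lm\X)$.
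\end{definition}

If $\nu=\mathcal{N}(\av,\mat{C})$, the expression in braces is $2\tv^\top(\zv-\av)-\tv^\top\mat{C}\tv$, so
\begin{equation}\label{eq:Zgauss}
  Z(\nu,\zv)=
  \begin{cases}
    (\zv-\av)^\top\mat{C}^\dagger(\zv-\av) & \text{if }\zv-\av\in\range(\mat{C}),\\
    \infty & \text{otherwise.}
  \end{cases}
\end{equation}
This is the $Z$-statistic used by \citet{BayesCG}.
In general, $Z_{\Lm}\le t^2$ says that $\Lm\X$ lies in
\[
  C_t=\{\zv\in\reals^k: Z(\Lm_\#\mu_m,\zv)\le t^2\}.
\]
This convex set is computed from the output alone, and it is the usual credible ellipsoid when the output is Gaussian.

\subsection{Coverage and Its Cases of Equality}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $\mu_0=\mathcal{N}(\xv_0,\Sig_0)$ with $\Sig_0$ positive definite, let the method be equivariant, and let $\Lm\in\reals^{k\times d}$ with $1\le k\le d$.
Then
\begin{equation}\label{eq:main}
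  \Prob(Z_{\Lm}\le t^2)\ \ge\ \Prob(\chi^2_k\le t^2)\qquad\text{for all }t>0 .
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
  \item equality holds for some $t>0$;
  \item equality holds for all $t>0$;
  \item $\Lm F(\ev)=\mat{M}\ev$ a.e., for a matrix $\mat{M}$ of rank $k$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}; its idea is as follows.
The bias of the mean of $\Lm_\#\mu_m^{\xv}$ is an odd function of $\xv-\xv_0$ with values in $\reals^k$.
In whitened coordinates, a change of measure bounds $Z_{\Lm}$ by the squared distance from $\X$ to the zero set of this function.
By the waist inequality, that distance is stochastically largest when the zero set is a subspace of codimension $k$.

The cases of equality characterise strong calibration.
The ``if'' part below is the theorem of \citet{HPC}.

\begin{corollary}\label{cor:converse}
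Let $\mu_0$ be as in Theorem~\ref{thm:main}.
An equivariant method is strongly calibrated at step $m$ if and only if $F(\ev)=\mat{G}\ev$ a.e.\ for some matrix $\mat{G}$.
\end{corollary}

\begin{proof}
If $F(\ev)=\mat{G}\ev$ a.e., then $\mu_m$ is Gaussian with $\Sig_m=\mat{G}\Sig_0\mat{G}^\top$, and $\X-\xv_m=\mat{G}(\X-\xv_0)\sim\mathcal{N}(\zero,\Sig_m)$.
This gives both conditions of Definition~\ref{def:calibration}.

Conversely, assume strong calibration.
If $r\ge1$, then $Z_{\mat{R}^\top}\sim\chi^2_r$ by \eqref{eq:Zgauss}, so $\mat{R}^\top F$ is a.e.\ linear by Theorem~\ref{thm:main}.
Also, almost surely,
\[
  \mat{N}^\top F(\X'-\X)=\mat{N}^\top(\Y-\xv_m)-\mat{N}^\top(\X-\xv_m)=\zero .
\]
Since $\X'-\X$ has a positive density, $\mat{N}^\top F=\zero$ a.e.
The columns of $\mat{R}$ and $\mat{N}$ span $\reals^d$, so $F$ is a.e.\ linear.
\end{proof}

\begin{remark}
The regions $C_t$ shrink at the rate of the solver.
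Suppose that $\norm{\Lm F(\ev)}\le\varphi\norm{\ev}$ for all $\ev$, with $\varphi>0$.
For $\zv\in C_t$, choosing $\tv$ of length $1/\varphi$ in the direction of $\zv-\Lm\xv$ gives
\[
  \norm{\zv-\Lm\xv}\le\varphi\,\big(t^2/2+\log\Ex\, e^{\norm{\X'-\xv}}\big).
\]
\end{remark}

\begin{remark}
One cannot replace $\mu_m$ in Theorem~\ref{thm:main} by the Gaussian with the same mean and covariance.
For $d=1$, $\mu_0=\mathcal{N}(0,1)$ and $F=\sign$, the resulting statistic is $V^2/(1-V^2)$ with $V$ uniform on $(-1,1)$.
It is at most $t^2$ with probability $t/\sqrt{1+t^2}$, which violates \eqref{eq:main} for large $t$.
Nor can either symmetry in Definition~\ref{def:equivariant} be dropped.
The maps $P^m\equiv\zero$ and $P^m\equiv\A^{-1}\bv+\cv$, $\cv\neq\zero$, each have one of the two, and each returns a point mass that almost surely misses the solution.
\end{remark}

\section{Beyond Gaussianity}\label{sec:beyond}

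We now allow other initial distributions and consider ordinary credible intervals.
Fix an equivariant method and $\lv\in\reals^d$.
For $\alpha,\beta\in(0,1)$ put
\[
  q_\beta=\inf\{s:\mu_m(\lv^\top\yv\le s)\ge\beta\},\qquad I_\alpha=[q_{\alpha/2},\,q_{1-\alpha/2}].
\]
The function $h(\ev)=\tfrac12(1+\sign\lv^\top F(\ev))$ takes values in $[0,1]$ and satisfies $h(\ev)+h(-\ev)=1$.
By \eqref{eq:Y}, the rank of the true value in the output is
\[
  U(\xv):=\mu_m^{\xv}(\lv^\top\yv<\lv^\top\xv)+\tfrac12\mu_m^{\xv}(\lv^\top\yv=\lv^\top\xv)=\Ex\,h(\xv-\X').
\]
The definition of the quantiles gives
\begin{equation}\label{eq:miss}
  \lv^\top\xv\notin I_\alpha\quad\Longrightarrow\quad U(\xv)\le\alpha/2\ \text{ or }\ U(\xv)\ge1-\alpha/2 ,
\end{equation}
and, in the other direction,
\begin{equation}\label{eq:miss2}
  \min\big\{\mu_m^{\xv}(\lv^\top\yv\le\lv^\top\xv),\ \mu_m^{\xv}(\lv^\top\yv\ge\lv^\top\xv)\big\}<\alpha/2
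  \quad\Longrightarrow\quad \lv^\top\xv\notin I_\alpha .
\end{equation}

\subsection{Elliptical Initial Distributions}

Call $\mu_0$ \emph{unimodal elliptical} if it has a density $g(\norm{\mat{S}^{-1}(\vv-\xv_0)})$ with $\mat{S}$ nonsingular and $g$ nonincreasing, and \emph{strictly} so if $g$ is strictly decreasing.
Nondegenerate Gaussian and multivariate Student distributions are strictly unimodal elliptical.

We need the isodiametric inequality on the sphere, in the form below.
It is a standard consequence of L\'evy's isoperimetric inequality \citep[Section 2.1]{Ledoux}, which states that among subsets of a sphere with given measure, caps have the smallest geodesic neighbourhoods.

\begin{lemma}\label{lem:sphere}
Let $r,t>0$, and let $\sigma$ be the uniform probability measure on $\{\vv\in\reals^d:\norm{\vv}=r\}$.
If $E$ is a closed subset of this sphere with $\norm{\uv+\vv}\ge2t$ for all $\uv,\vv\in E$, then $\sigma(E)\le\sigma(v_1\ge t)$.
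\end{lemma}

\begin{proof}
If $r<t$ then $E$ is empty, so let $r\ge t$.
If $d=1$ then $E$ has at most one point, as required.
Otherwise put $\phi=\arcsin(t/r)$, so that the cap $\{v_1\ge t\}$ has angular radius $\pi/2-\phi$.
If $E$ had greater measure than this cap, the open neighbourhoods of angular radius $\phi$ of $E$ and of $-E$ would both have measure above $1/2$, and so would meet.
There would then be $\uv,\vv\in E$ such that the angle between $\uv$ and $-\vv$ is less than $2\phi$.
This gives $\norm{\uv+\vv}<2r\sin\phi=2t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:intervals}
Let $\mu_0$ be unimodal elliptical and let the method be equivariant.
Then
\[
  \Prob(\lv^\top\X\in I_\alpha)\ge1-\alpha\qquad\text{for all }\alpha\in(0,1).
\]
If $\mu_0$ is strictly unimodal elliptical, then equality for one $\alpha$ and equality for all $\alpha$ are each equivalent to
\begin{equation}\label{eq:halfspace}
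  \sign\lv^\top F(\ev)=\sign\wv^\top\ev\quad\text{a.e., for some }\wv\ne\zero .
\end{equation}
\end{theorem}

\begin{proof}
After an affine change of variables, which replaces $h(\ev)$ by $h(\mat{S}\ev)$, we may assume that the density is $p(\vv)=g(\norm{\vv})$.
Then $U(\xv)=\int h(\ev)p(\ev-\xv)\wrt\ev$ is continuous, and $U(-\xv)=1-U(\xv)$.
Let $\Psi$ be the distribution function of one coordinate of $\X$.

For $\uv\ne\vv$, let $H$ be the half-space of points closer to $\vv$ than to $\uv$.
The difference $p(\ev-\vv)-p(\ev-\uv)$ is nonnegative on $H$ and nonpositive elsewhere.
Hence
\begin{equation}\label{eq:tv}
  U(\vv)-U(\uv)\le\int_H\big(p(\ev-\vv)-p(\ev-\uv)\big)\wrt\ev=2\Psi\big(\tfrac12\norm{\uv-\vv}\big)-1 .
\end{equation}
Let $t>0$ be the smallest solution of $\Psi(t)=1-\alpha/2$, and let $E=\{U\le\alpha/2\}$.
If $\uv,\vv\in E$ then $U(-\vv)-U(\uv)\ge1-\alpha$, so $\norm{\uv+\vv}\ge2t$ by \eqref{eq:tv}.
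Applying Lemma~\ref{lem:sphere} on each sphere and integrating over the radius gives $\mu_0(E)\le1-\Psi(t)=\alpha/2$.
As $\{U\ge1-\alpha/2\}=-E$, we obtain
\begin{equation}\label{eq:rank}
  \Prob\big(|2U(\X)-1|\ge1-\alpha\big)\le\alpha .
\end{equation}
With \eqref{eq:miss}, this proves the inequality.

If \eqref{eq:halfspace} holds, then $\mu_m^{\xv}(\lv^\top\yv=\lv^\top\xv)=0$, and $U(\X)=\Psi(\wv^\top\X/\norm{\wv})$ is uniform.
By \eqref{eq:miss} and \eqref{eq:miss2} the coverage is exactly $1-\alpha$ for every $\alpha$.

Suppose finally that $g$ is strictly decreasing and that \eqref{eq:halfspace} fails.
Equality in \eqref{eq:tv} would force $h=1_H$ a.e.
Since $h(\ev)+h(-\ev)=1$, the boundary of $H$ would then contain the origin, giving \eqref{eq:halfspace}.
So \eqref{eq:tv} is strict, and $\norm{\uv+\vv}>2t$ for all $\uv,\vv\in E$.
By compactness there is $t'>t$ with $\norm{\uv+\vv}\ge2t'$ for all $\uv,\vv\in E$ of norm at most $2t$.
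Use Lemma~\ref{lem:sphere} with $t'$ on the spheres of radius at most $2t$, and with $t$ on the others.
Because $p$ is positive everywhere,
\[
  \mu_0(E)\le\alpha/2-\mu_0\big(t\le v_1<t',\ \norm{\vv}\le2t\big)<\alpha/2 .
\]
The coverage therefore exceeds $1-\alpha$, for every $\alpha$.
\end{proof}

In practice the output of a nonlinear method is known only through samples.
The guarantee carries over without loss.

\begin{corollary}\label{cor:samples}
Let $\mu_0$ be unimodal elliptical.
Run an equivariant method from $N$ independent draws from $\mu_0$, and let $T_1\le\dots\le T_N$ be the values of $\lv^\top\yv$ at the $N$ outputs.
For $1\le j\le(N+1)/2$,
\[
  \Prob\big(T_j\le\lv^\top\X\le T_{N+1-j}\big)\ge1-\frac{2j}{N+1}.
\]
\end{corollary}

\begin{proof}
Let $b(u)$ be the probability that a binomial$(N,u)$ variable is less than $j$.
Then $b'(u)=-c\,u^{j-1}(1-u)^{N-j}$ with $c>0$, and $\int_0^1b(u)\wrt u=j/(N+1)$.
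Given $\X=\xv$, the number of $T_i\le\lv^\top\xv$ is binomial with parameter at least $U(\xv)$, and the number of $T_i\ge\lv^\top\xv$ is binomial with parameter at least $1-U(\xv)$.
So the interval misses with probability at most $B(U(\xv))$, where $B(u)=b(u)+b(1-u)$.
The function $B$ is symmetric about $1/2$, and it is nondecreasing on $[1/2,1]$ because $N-j\ge j-1$.
By \eqref{eq:rank}, $\Ex B(U(\X))\le\int_0^1B(u)\wrt u=2j/(N+1)$.
\end{proof}

For example, the range of $39$ runs of CG or GMRES contains $\lv^\top\X$ with probability at least $0.95$, for every matrix and every number of iterations.

\subsection{Arbitrary Initial Distributions}

Weaker guarantees hold with no condition on the shape of $\mu_0$.

\begin{theorem}\label{thm:general}
Let $\mu_0$ be any probability measure on $\reals^d$, let the method be equivariant, and let $\alpha\in(0,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
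  \item For every $\lv$, we have $\Prob(\lv^\top\X\in I_\alpha)\ge1-2\alpha$.
  \item Let $\norm{\cdot}_*$ be any norm, and let $\cv$ and $R$ be functions of the solution such that $\mu_m(\norm{\yv-\cv}_*\le R)\ge1-\alpha$.
  Then $\Prob(\norm{\X-\cv}_*\le3R)\ge1-4\alpha$.
  \item Suppose that $\Ex\norm{\Y-\X}<\infty$, and let $\xv_m$ be the mean of $\mu_m$.
  Then $\Ex\,\psi(\X-\xv_m)\le\Ex\,\psi(\Y-\xv_m)$ for every convex $\psi:\reals^d\to\reals$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $E=\{U\le\alpha/2\}$ and $s=\mu_0(E)$.
Since $h(\ev)+h(-\ev)=1$,
\[
  \frac{\alpha s}{2}\ge\int_EU\wrt\mu_0\ge\int_E\int_Eh(\uv-\vv)\,\mu_0(\mathrm{d}\vv)\,\mu_0(\mathrm{d}\uv)=\frac{s^2}{2}.
\]
Thus $s\le\alpha$.
The same argument with $1-h$ bounds $\mu_0(U\ge1-\alpha/2)$, and \eqref{eq:miss} applies.

(ii) Put $\av(\uv)=\cv(\uv)-\uv$, $E=\{\uv:\norm{\av(\uv)}_*>3R(\uv)\}$ and $s=\mu_0(E)$.
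Call $\uv,\vv\in E$ adjacent if
\[
  \norm{F(\vv-\uv)-\av(\uv)}_*\le R(\uv)\quad\text{and}\quad\norm{F(\uv-\vv)-\av(\vv)}_*\le R(\vv).
\]
By hypothesis the adjacent pairs have $\mu_0\otimes\mu_0$-measure $\kappa\ge s^2-2\alpha s$.
Since $F$ is odd, adjacency implies $\norm{\av(\uv)+\av(\vv)}_*\le R(\uv)+R(\vv)$.
Suppose that three points are pairwise adjacent, and label them so that $R_1$ is the largest radius.
The identity $2\av_1=(\av_1+\av_2)+(\av_1+\av_3)-(\av_2+\av_3)$ gives $\norm{\av_1}_*\le3R_1$, which is impossible in $E$.

We finish with the usual proof of Mantel's theorem.
Let $\delta(\uv)$ be the measure of the set of neighbours of $\uv$.
Adjacent points have no common neighbour, so $\delta(\uv)+\delta(\vv)\le s$ for them.
Integrating over adjacent pairs gives $2\int_E\delta^2\wrt\mu_0\le s\kappa$, while $\kappa^2\le s\int_E\delta^2\wrt\mu_0$ by Cauchy--Schwarz.
Hence $\kappa\le s^2/2$, and so $s\le4\alpha$.

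(iii) Put $\bar F(\xv)=\Ex F(\xv-\X')$.
Then $\X-\xv_m=\bar F(\X)$, which has mean zero because $F$ is odd.
Also $\Y-\xv_m=\bar F(\X)+F(\X'-\X)$, so $\Ex[\Y-\xv_m\mid\X']=\bar F(\X')$.
This has the law of $\X-\xv_m$, and Jensen's inequality gives the claim.
\end{proof}

Part (iii) says in particular that the expected error of $\xv_m$, in any norm, is at most the expected spread that the method reports.
The next result shows that part (i) cannot be improved, so that Theorem~\ref{thm:intervals} needs some hypothesis on $\mu_0$.

\begin{proposition}\label{prop:sharp}
Let $\alpha\in(0,1/2]$ and $\varepsilon>0$.
There are a symmetric matrix $\A$ with eigenvalues $1,2,3$, a vector $\lv$ and a distribution $\mu_0$ for which one step of CG has $\Prob(\lv^\top\X\in I_\alpha)\le1-2\alpha+\varepsilon$.
\end{proposition}

\begin{proof}
Take $n$ large and $j=\lceil\alpha n/2\rceil-1$.
Choose a tournament on $\{1,\dots,n\}$ with two disjoint blocks of $2j-1$ players, as follows.
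Within each block, arranged in a cycle, each player beats the next $j-1$.
The first block loses all its other games and the second wins all its other games.
For $i\ne l$ put $T_{il}=1$ if $i$ beats $l$, and $T_{il}=-1$ otherwise.

Let $\A=\operatorname{diag}(2,\mat{I}_n,3\mat{I}_n)$, and let $\lv$ be the first coordinate vector.
One step of CG has $F(\ev)=\ev-(\ev^\top\A^2\ev/\ev^\top\A^3\ev)\A\ev$.
For $\ev=(s,\av,\cv)\neq\zero$ this gives
\[
  \lv^\top F(\ev)=s\,\frac{9\norm{\cv}^2-\norm{\av}^2}{\ev^\top\A^3\ev}.
\]
The matrix $\mat{B}$ with zero diagonal and $B_{il}=-\frac12T_{il}\sign(i-l)$ is symmetric, so it is a difference of two positive semidefinite matrices.
Hence there are $\av_i,\cv_i\in\reals^n$ with $B_{il}=9\cv_i^\top\cv_l-\av_i^\top\av_l$ for all $i,l$.
It follows that $9\norm{\cv_i-\cv_l}^2-\norm{\av_i-\av_l}^2=-2B_{il}$.
The points $\vv_i=(i,\av_i,\cv_i)$ therefore satisfy $\sign\lv^\top F(\vv_i-\vv_l)=T_{il}$ for $i\neq l$.

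Let $\mu_0$ be uniform on these points.
If $\xv=\vv_i$ with $i$ in either block, the minimum in \eqref{eq:miss2} is $j/n<\alpha/2$.
So $I_\alpha$ misses with probability at least $(4j-2)/n$, which tends to $2\alpha$.
\end{proof}

\section{Conjugate Gradients and Adaptive Richardson Iteration}\label{sec:cg}

Here we settle the two conjectures of \citet{CIOR}.
Let $\A$ be symmetric positive definite, with distinct eigenvalues $\lambda_1<\dots<\lambda_n$ and spectral projections $\mat{\Pi}_1,\dots,\mat{\Pi}_n$.
Call $\lambda_i$ \emph{active} in $\ev$ if $\mat{\Pi}_i\ev\ne\zero$.
Let $n(\ev)$ be the number of active eigenvalues, and let $\lambda_-(\ev)$ and $\lambda_+(\ev)$ be the least and greatest of them.
We first collect some classical facts.

\begin{lemma}\label{lem:poly}
For CG, $F(\ev)=\zero$ if and only if $n(\ev)\le m$.
For adaptive Richardson iteration, $F(\ev)=\zero$ if and only if $n(\ev)\le1$.
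For both methods:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item if $F(\ev)\ne\zero$, then $F(\ev)=p_{\ev}(\A)\ev$ with $p_{\ev}(s)=\prod_{j=1}^m(1-s/\tau_j)$ and $\lambda_-(\ev)<\tau_j<\lambda_+(\ev)$;
  \item there is a constant $C$ such that $\norm{F(\ev)}\le C\norm{(\mat{I}_d-\A/\lambda_i)\ev}$ for all $\ev$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For CG, $F(\ev)=p_{\ev}(\A)\ev$, where $p_{\ev}$ minimises $\norm{p(\A)\ev}_{\A}$ over polynomials of degree at most $m$ with $p(0)=1$.
This gives (ii) and the condition for $F(\ev)=\zero$.
If $n(\ev)>m$, then $p_{\ev}$ is an orthogonal polynomial of degree $m$ for the measure with mass $\lambda_i^2\norm{\mat{\Pi}_i\ev}^2$ at $\lambda_i$.
Its zeros therefore lie strictly between the extreme points of the support \citep[Chapter 3]{LS}.

For adaptive Richardson iteration, $\tau_{j+1}=1/\omega_j$ is the mean of the $\lambda_i$ with weights $\lambda_i\norm{\mat{\Pi}_i\rv_j}^2$.
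If $n(\ev)=1$, the first step is exact.
If $n(\ev)\ge2$, then by induction both $\lambda_\pm(\ev)$ stay active and every $\tau_j$ lies strictly between them.
Each step minimises the residual norm over the step size, so $\norm{\A F(\ev)}\le\norm{\A(\mat{I}_d-\A/\lambda_i)\ev}$, which gives (ii).
\end{proof}

\subsection{Failure of Strong and Weak Calibration}

Say that a method is \emph{exact} at step $m$ if $\Y=\X$ almost surely.
When $\mu_0$ has a density, Lemma~\ref{lem:poly} shows that this means $m\ge n$ for CG, and $n=1$ for adaptive Richardson iteration.

\begin{theorem}\label{thm:cg}
Consider CG or adaptive Richardson iteration, and any $m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $\mu_0$ has a finite mean, the method is weakly calibrated at step $m$ if and only if it is exact at step $m$.
  \item If $\mu_0$ is a nondegenerate Gaussian, the method is strongly calibrated at step $m$ if and only if it is exact at step $m$.
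  Moreover, \eqref{eq:main} is strict for all $\Lm$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
An exact method is trivially calibrated in both senses.

(i) Put $\D=\X'-\X$ and $\Y'=\X'-F(\D)$.
Exchanging $\X$ and $\X'$ turns $\Y$ into $\Y'$, so these two have the same law.
Suppose that the method is not exact.
Let $\lambda$ be the least eigenvalue with $\Prob(F(\D)\ne\zero,\ \lambda_-(\D)=\lambda)>0$.
From a basis of its eigenspace, choose $\uv$ such that the event
\[
  \Omega=\{F(\D)\ne\zero,\ \uv^\top\D\ne0\}
\]
has positive probability.
Almost surely on $\Omega$ we have $\lambda_-(\D)=\lambda$, so Lemma~\ref{lem:poly}(i) gives $\uv^\top F(\D)=\eta\,\uv^\top\D$ with $\eta=p_{\D}(\lambda)\in(0,1)$.
Off $\Omega$ we have $\uv^\top F(\D)=0$, and we put $\eta=0$.
In both cases
\[
  \uv^\top\Y=(1-\eta)\,\uv^\top\X+\eta\,\uv^\top\X',\qquad
  \uv^\top\Y'=\eta\,\uv^\top\X+(1-\eta)\,\uv^\top\X' .
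\]
The function $\psi(s)=\sqrt{1+s^2}$ is strictly convex, so
\[
  \psi(\uv^\top\Y)+\psi(\uv^\top\Y')\le\psi(\uv^\top\X)+\psi(\uv^\top\X'),
\]
with strict inequality on $\Omega$.
The right side is integrable.
Hence $\Ex\,\psi(\uv^\top\Y)<\Ex\,\psi(\uv^\top\X)$, and $\Y$ does not have law $\mu_0$.

(ii) Suppose that $\lv^\top F(\ev)=\wv^\top\ev$ a.e.
By Lemma~\ref{lem:poly}(ii), $|\wv^\top\ev|\le C\norm{\lv}\,\norm{(\mat{I}_d-\A/\lambda_i)\ev}$ for a.e.\ $\ev$, and by continuity for all $\ev$.
So $\wv$ is orthogonal to every eigenspace, and $\wv=\zero$.
Thus condition (c) of Theorem~\ref{thm:main} never holds, and $F$ is a.e.\ linear only if it is a.e.\ zero.
Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:converse}.
\end{proof}

\begin{remark}
Strong calibration in the sense of Definition~\ref{def:calibration} does not imply weak calibration, although \citet{CIOR} use this implication to interpret their experiments.
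Take Richardson iteration with a fixed step $\omega$ and a nondegenerate Gaussian $\mu_0$.
For an eigenpair $(\lambda,\uv)$, put $\eta=(1-\omega\lambda)^m$.
The variance of $\uv^\top\Y$ is $(1-\eta)^2+\eta^2$ times that of $\uv^\top\X$, so weak calibration fails unless $\eta\in\{0,1\}$.
The implication in \citet{CGOST} concerns a different definition of strong calibration, which involves nonlinear test functions.
\end{remark}

\subsection{Functionals with Exact Coverage}

Condition \eqref{eq:halfspace} is weaker than linearity, and CG does satisfy it in a few directions.

\begin{proposition}\label{prop:cg_exact}
Let $\mu_0$ be strictly unimodal elliptical, $1\le m<n$, $\lv\ne\zero$ and $\alpha\in(0,1)$.
For CG, $\Prob(\lv^\top\X\in I_\alpha)=1-\alpha$ if $\lv$ is an eigenvector for $\lambda_1$ or $\lambda_n$, or if $m=n-1$ and $\lv$ is any eigenvector.
In all other cases the coverage is strictly greater.
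\end{proposition}

\begin{proof}
By Theorem~\ref{thm:intervals} we must decide when \eqref{eq:halfspace} holds.
Almost every $\ev$ has $n(\ev)=n$.
If $\A\lv=\lambda_j\lv$, then $\lv^\top F(\ev)=p_{\ev}(\lambda_j)\lv^\top\ev$.
For $j\in\{1,n\}$, Lemma~\ref{lem:poly}(i) shows that $p_{\ev}(\lambda_j)$ has a constant nonzero sign for such $\ev$.
If $m=n-1$ the same holds for every $j$, because the zeros of $p_{\ev}$ strictly interlace those of the next orthogonal polynomial, $\prod_i(s-\lambda_i)$.
So \eqref{eq:halfspace} holds in the listed cases.

Conversely, assume \eqref{eq:halfspace}.
On the open set $\{n(\ev)\ge m\}$, the minimiser $p_{\ev}$ solves nonsingular normal equations, so it is a smooth function of the numbers $\norm{\mat{\Pi}_i\ev}^2$.
Hence $F$ is continuous there, and
\begin{equation}\label{eq:product}
  (\wv^\top\ev)\,(\lv^\top F(\ev))\ge0\qquad\text{whenever }n(\ev)\ge m .
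\end{equation}
Fix $j$ with $\mat{\Pi}_j\lv\ne\zero$, and a set $J$ of $m$ indices with $j\notin J$.
Let the active eigenvalues of $\ev$ be exactly those indexed by $J$, so that $p_{\ev}(s)=p_J(s):=\prod_{i\in J}(1-s/\lambda_i)$.
For $\vv\in\range(\mat{\Pi}_j)$ we have $p_{\ev+\varepsilon\vv}=p_J+O(\varepsilon^2)$, and therefore
\begin{equation}\label{eq:expand}
  F(\ev+\varepsilon\vv)=\varepsilon\,p_J(\lambda_j)\vv+O(\varepsilon^2).
\end{equation}
With $\vv=\mat{\Pi}_j\lv$, the function $\lv^\top F(\ev+\varepsilon\vv)$ changes sign at $\varepsilon=0$, so \eqref{eq:product} forces $\wv^\top\ev=0$.
Varying $\ev$ and $J$ shows that $\wv\in\range(\mat{\Pi}_j)$.
As $\wv\ne\zero$, only one $j$ can have $\mat{\Pi}_j\lv\ne\zero$, so $\lv$ is an eigenvector.

Now choose $\vv\in\range(\mat{\Pi}_j)$ with $(\wv^\top\vv)(\lv^\top\vv)\ne0$.
By \eqref{eq:product} and \eqref{eq:expand}, $p_J(\lambda_j)$ has the sign of this product for every admissible $J$.
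If $1<j<n$ and $m\le n-2$, there is an admissible $J$ that contains $1$ but not $n$.
Replacing $1$ by $n$ reverses the sign of $p_J(\lambda_j)$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that randomising the starting point of an equivariant solver gives valid uncertainty quantification for linear functionals of the solution, whether or not the solver is affine.
For Gaussian $\mu_0$ the affine solvers are exactly the strongly calibrated ones, and all the others are conservative.
As in the affine theory, these statements are averages over solutions drawn from $\mu_0$.
Two directions remain open.

\subsection{Other Initial Distributions}

Theorem~\ref{thm:intervals} and Proposition~\ref{prop:sharp} do not identify all $\mu_0$ for which nominal coverage is guaranteed.
Symmetric log-concave distributions are a natural next case.
We also do not know whether the finite mean in Theorem~\ref{thm:cg}(i) can be dispensed with.

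\subsection{Other Regions and Quantities of Interest}

For non-Gaussian output, the region $C_t$ need not have $\mu_m$-probability equal to $\Prob(\chi^2_k\le t^2)$.
It would be useful to find multivariate regions of probability exactly $1-\alpha$ whose coverage is at least $1-\alpha$.
Any extension to nonlinear quantities of interest will need further assumptions, even for affine methods.
Indeed, if $\mu_0=\gamma$ and $F(\ev)=\ev/2$, then $\norm{\X}^2/d\to1$ while $\norm{\Y}^2/d\to1/2$ in probability as $d\to\infty$, so equal-tailed intervals for $\norm{\xv}^2$ have vanishing coverage.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The proof uses the following waist inequality.
It is stated by its authors for all radially symmetric measures, and we need only the Gaussian case.

\begin{lemma}[{\citealp[Theorem 4.2]{AK}}]\label{lem:waist}
Let $1\le k\le d$, and let $g:\reals^d\to\reals^k$ be continuous and odd.
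Then $\gamma\big((g^{-1}(\zero))^t\big)\ge\Prob(\chi^2_k\le t^2)$ for all $t>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Sig_0=\mat{S}\mat{S}^\top$ with $\mat{S}\in\reals^{d\times d}$, and let $f(\ev)=\Lm F(\mat{S}\ev)$, an odd map into $\reals^k$.
Parametrise the solution as $\xv=\xv_0-\mat{S}\uv$, so that $\xv$ has law $\mu_0$ when $\uv$ has law $\gamma$.
By \eqref{eq:Y}, the law of $\Lm(\yv-\xv)$ under $\mu_m^{\xv}$ is $f_\#\gamma_{\uv}$.
The $Z$-statistic is therefore
\[
  z(\uv)=\sup_{\tv\in\reals^k}\{-2\log M(\tv,\uv)\},\qquad
  M(\tv,\uv)=\int e^{\tv^\top f}\wrt\gamma_{\uv}\in(0,\infty].
\]
There are four steps:
\begin{enumerate}[label=\textbf{Step \arabic*},leftmargin=*]
  \item We construct a closed set $K$ with $\gamma(K^t)\ge\Prob(\chi^2_k\le t^2)$.
  \item We show that the supremum defining $z$ is attained, and that $z$ is upper semicontinuous.
  \item We prove that $z(\uv)\le\dist(\uv,K)^2$, which gives \eqref{eq:main}.
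  \item We determine the cases of equality.
\end{enumerate}

\paragraph{Step 1}
As $f$ need not be integrable, we truncate it.
The sets $B_n=\{\norm{f}\le n\}$ are symmetric and increase to $\reals^d$.
Each map
\[
  g_n(\uv)=\int_{B_n}f\wrt\gamma_{\uv}
\]
is continuous and odd.
Put
\[
  K_n=g_n^{-1}(\zero),\qquad K=\bigcap_{N\ge1}\overline{\bigcup_{n\ge N}K_n}.
\]
Then $K$ is closed, contains $\zero$, and consists of the subsequential limits of sequences $\av_n\in K_n$.
By compactness, a point that lies in $K_n^t$ for infinitely many $n$ lies in $K^t$.
Hence, by Lemma~\ref{lem:waist},
\begin{equation}\label{eq:K}
  \gamma(K^t)\ge\limsup_{n}\gamma(K_n^t)\ge\Prob(\chi^2_k\le t^2).
\end{equation}

We record two limits for later use.
Let $\av_n\in K_n$ tend to $\av$ along a subsequence.
Along that subsequence,
\begin{equation}\label{eq:limits}
  \gamma_{\av_n}(B_n)\to1,\qquad\int_{B_n}(\ev-\av_n)\,\gamma_{\av_n}(\mathrm{d}\ev)\to\zero .
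\end{equation}
The first holds because $\gamma_{\av_n}\to\gamma_{\av}$ in total variation.
For the second, the integral over $\reals^d$ is zero, and by Cauchy--Schwarz the integral over the complement of $B_n$ has norm at most $\sqrt{d\,(1-\gamma_{\av_n}(B_n))}$.

\paragraph{Step 2}
Let $V\subseteq\reals^k$ be the orthogonal complement of $\{\tv:\tv^\top f=0\text{ a.e.}\}$.
The value $M(\tv,\uv)$ depends only on the projection of $\tv$ onto $V$, and $M(\zero,\uv)=1$.
So the supremum may be restricted to $\tv\in V$ with $M(\tv,\uv)\le1$.

Suppose that $\uv_j\to\uv$, $\tv_j\in V$ and $M(\tv_j,\uv_j)\le1$.
We claim that $(\tv_j)$ is bounded.
If not, then along a subsequence $\norm{\tv_j}\to\infty$ and $\tv_j/\norm{\tv_j}\to\bm{\eta}\in V$.
The function $\bm{\eta}^\top f$ is odd and not a.e.\ zero, so it is positive on a set of positive measure.
On that set $\tv_j^\top f\to\infty$, and Fatou's lemma gives $M(\tv_j,\uv_j)\to\infty$, a contradiction.

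Fatou's lemma also shows that $M$ is jointly lower semicontinuous.
Taking $\uv_j=\uv$ and a minimising sequence $\tv_j$, we see that $M(\cdot,\uv)$ attains its minimum.
Taking any $\uv_j\to\uv$ and minimisers $\tv_j$, we obtain $z(\uv)\ge\limsup_jz(\uv_j)$.
Thus $z$ is upper semicontinuous, and in particular measurable.

\paragraph{Step 3}
Let $\rho(s)=e^s-1-s$, which is nonnegative and vanishes only at $s=0$.
We claim that, for all $\uv\in\reals^d$, $\av\in K$ and $\tv\in\reals^k$,
\begin{equation}\label{eq:key}
  e^{\norm{\uv-\av}^2/2}M(\tv,\uv)\ \ge\ 1+\int\rho\big(\tv^\top f(\ev)+(\uv-\av)^\top(\ev-\av)\big)\,\gamma_{\av}(\mathrm{d}\ev).
\end{equation}
Choose $\av_n\in K_n$ tending to $\av$ along a subsequence, and put
\[
  s_n(\ev)=\tv^\top f(\ev)+(\uv-\av_n)^\top(\ev-\av_n).
\]
The density of $\gamma_{\uv}$ with respect to $\gamma_{\av_n}$ is $\exp\big((\uv-\av_n)^\top(\ev-\av_n)-\norm{\uv-\av_n}^2/2\big)$.
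Therefore
\begin{align*}
  e^{\norm{\uv-\av_n}^2/2}M(\tv,\uv)&=\int e^{s_n}\wrt\gamma_{\av_n}\\
  &\ge\gamma_{\av_n}(B_n)+\int_{B_n}s_n\wrt\gamma_{\av_n}+\int_{B_n}\rho(s_n)\wrt\gamma_{\av_n}.
\end{align*}
By \eqref{eq:limits} the first term tends to one.
The second tends to zero, by \eqref{eq:limits} and $g_n(\av_n)=\zero$.
Writing the third as a Lebesgue integral and applying Fatou's lemma proves \eqref{eq:key}.

Dropping the integral in \eqref{eq:key} gives $z(\uv)\le\dist(\uv,K)^2$.
Hence $K^t\subseteq\{z\le t^2\}$, and \eqref{eq:main} follows from \eqref{eq:K}.

\paragraph{Step 4}
If (c) holds, then by \eqref{eq:Zgauss} $z(\uv)$ is the squared length of the projection of $\uv$ onto the $k$-dimensional row space of $\mat{M}\mat{S}$.
This gives (b), and (b) implies (a).

Assume (a), with equality at $t$.
By \eqref{eq:K} and Step 3,
\begin{equation}\label{eq:equal}
  \gamma(K^t)=\gamma(z\le t^2)=\Prob(\chi^2_k\le t^2)<1 .
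\end{equation}
Let $\Theta\subseteq\reals^k$ be the subspace of those $\tv$ for which $\tv^\top f(\ev)=\wv_{\tv}^\top\ev$ a.e.\ for some $\wv_{\tv}\in\reals^d$.
Let $W$ be the image of $\Theta$ under the linear map $\tv\mapsto\wv_{\tv}$.
We shall show that $K=W^\perp$.

First, let $\av\in K$ and $\tv\in\Theta$, and take $\av_n\in K_n$ tending to $\av$ along a subsequence.
By \eqref{eq:limits},
\[
  0=\tv^\top g_n(\av_n)=\int_{B_n}\wv_{\tv}^\top\ev\;\gamma_{\av_n}(\mathrm{d}\ev)\to\wv_{\tv}^\top\av .
\]
So $K\subseteq W^\perp$.

Next, let $\uv$ be a boundary point of $K^t$, and let $\av\in K$ be a nearest point to it, so that $\norm{\uv-\av}=t$.
We claim that
\begin{equation}\label{eq:normal}
  \uv-\av\in W .
\end{equation}
If $z(\uv)<t^2$, then by Step 2 the set $\{z<t^2\}\setminus K^t$ is open and nonempty, contradicting \eqref{eq:equal}.
So $z(\uv)=t^2$, and by Step 2 some $\tv$ has $M(\tv,\uv)=e^{-t^2/2}$.
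The integral in \eqref{eq:key} must then vanish, so that $\tv^\top f(\ev)=-(\uv-\av)^\top(\ev-\av)$ a.e.
The constant term is zero because $f$ is odd, and \eqref{eq:normal} follows.

By \eqref{eq:equal}, $K^t$ is neither empty nor all of $\reals^d$, so it has a boundary point.
Thus \eqref{eq:normal} shows that $W$ contains a unit vector $\wv$.
Suppose that $K\ne W^\perp$.
As $K$ is closed and nonempty, there is $\yv\in W^\perp$ with $\delta=\dist(\yv,K)\in(0,t)$.
Let $\av\in K$ be nearest to $\yv$.
For every $s>0$, the point $\av$ is also nearest to $\yv+s\wv$, at distance $\sqrt{\delta^2+s^2}$.
This distance is strictly increasing in $s$, so $\uv=\yv+\sqrt{t^2-\delta^2}\,\wv$ is a boundary point of $K^t$.
But $\uv-\av$ has the nonzero component $\yv-\av$ in $W^\perp$, contradicting \eqref{eq:normal}.

Hence $K=W^\perp$ and $\gamma(K^t)=\Prob(\chi^2_{\dim W}\le t^2)$.
Comparison with \eqref{eq:equal} gives $\dim W=k$.
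So $\Theta=\reals^k$ and $\tv\mapsto\wv_{\tv}$ is injective.
That is, $f$ agrees a.e.\ with a linear map of rank $k$, which is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akopyan and Karasev(2020)]{AK}
A.~Akopyan and R.~Karasev.
Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 2256, pages 1--27. Springer, 2020. arXiv:1808.07350.

\bibitem[Barber et~al.(2021)]{BCRT}
R.~F. Barber, E.~J. Cand\`es, A.~Ramdas, and R.~J. Tibshirani.
Predictive inference with the jackknife+.
\emph{Annals of Statistics}, 49:486--507, 2021.

\bibitem[Cockayne et~al.(2019)]{BayesCG}
J.~Cockayne, C.~J. Oates, I.~C.~F. Ipsen, and M.~Girolami.
A Bayesian conjugate gradient method.
\emph{Bayesian Analysis}, 14:937--1012, 2019.

\bibitem[Cockayne et~al.(2021)]{CIOR}
J.~Cockayne, I.~C.~F. Ipsen, C.~J. Oates, and T.~W. Reid.
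Probabilistic iterative methods for linear systems.
\emph{Journal of Machine Learning Research}, 22, 2021. arXiv:2012.12615.

\bibitem[Cockayne et~al.(2022)]{CGOST}
J.~Cockayne, M.~M. Graham, C.~J. Oates, T.~J. Sullivan, and O.~Teymur.
Testing whether a learning procedure is calibrated.
\emph{Journal of Machine Learning Research}, 23, 2022. arXiv:2012.12670.

\bibitem[Cohen et~al.(2019)]{CRK}
J.~Cohen, E.~Rosenfeld, and J.~Z. Kolter.
Certified adversarial robustness via randomized smoothing.
In \emph{International Conference on Machine Learning}, 2019.

\bibitem[Gromov(2003)]{Gromov}
M.~Gromov.
Isoperimetry of waists and concentration of maps.
\emph{Geometric and Functional Analysis}, 13:178--215, 2003.

\bibitem[Hegde et~al.(2025)]{HAC}
D.~Hegde, M.~Adil, and J.~Cockayne.
Calibrated computation-aware Gaussian processes.
In \emph{Artificial Intelligence and Statistics}, 2025. arXiv:2410.08796.

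\bibitem[Hegde et~al.(2026)]{HPC}
D.~Hegde, M.~Pf\"ortner, and J.~Cockayne.
Affine tracing: a new paradigm for probabilistic linear solvers.
arXiv:2605.10566, 2026.

\bibitem[Landau(1953)]{Landau}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
\emph{Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem[Ledoux(2001)]{Ledoux}
M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}.
American Mathematical Society, 2001.

\bibitem[Liesen and Strako\v{s}(2012)]{LS}
J.~Liesen and Z.~Strako\v{s}.
\emph{Krylov Subspace Methods: Principles and Analysis}.
Oxford University Press, 2012.

\bibitem[Reid et~al.(2022)]{Reid}
T.~W. Reid, I.~C.~F. Ipsen, J.~Cockayne, and C.~J. Oates.
Statistical properties of the probabilistic numeric linear solver BayesCG.
arXiv:2208.03885, 2022.

\bibitem[Robinson et~al.(2003)]{RRY}
J.~Robinson, E.~Ronchetti, and G.~A. Young.
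Saddlepoint approximations and tests based on multivariate M-estimates.
\emph{Annals of Statistics}, 31:1154--1169, 2003.

\bibitem[Th\"ornblad(2016)]{Thornblad}
E.~Th\"ornblad.
Tournament limits: degree distributions, score functions and self-converseness.
arXiv:1611.09579, 2016.

\bibitem[Vyas et~al.(2025)]{Vyas}
N.~Vyas, D.~Hegde, and J.~Cockayne.
Randomised postiterations for calibrated BayesCG.
arXiv:2504.04247, 2025.

\end{thebibliography}

\end{document}
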